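\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\N}{\mathbf N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\begin{center}
{\bf\Large Subquotients of Iterated Lebesgue Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

The comparison of one Lebesgue space with another goes back to Banach's study of linear dimension. For exponents strictly between $1$ and $\infty$, the answer is simplest if subspaces and quotients are admitted together: $L_q$ is a quotient of a subspace of $L_p$ exactly when $q$ lies between $p$ and $2$. Stable random variables \cite{BDK} and duality give one implication, and type and cotype give the other. Kwapie\'n \cite{Kw} showed that such subquotients have an analytic meaning. They are precisely the Banach spaces $Y$ for which every bounded operator on $L_p$ remains bounded on $Y$-valued functions. The vector-valued inequalities of Marcinkiewicz and Zygmund \cite{MZ} are the first instance of this.

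Much less is known about the iterated spaces $L_{p_1}(L_{p_2}(\cdots L_{p_n}))$ of Benedek and Panzone \cite{BP}, where the order of the exponents matters. For two exponents, Raynaud \cite{Ra} determined which spaces $\ell_r$ occur as subspaces, and Ansorena and Bello \cite{AB} gave the classification up to isomorphism. Kwapie\'n and Sch\"utt \cite{KS} found an inequality which detects the order: it shows that $\ell_r(\ell_s)$ does not embed in $L_1$ when $s<r\le2$. But their inequality holds in $L_1$, of which every separable space is a quotient, so it cannot by itself say anything about quotients. Type and cotype do pass to subquotients of the reflexive spaces considered here, but they see only the extreme exponents. Qiu \cite{Q} showed that the UMD constant grows when the exponents alternate, but this constant is finite for each individual space. So when is one iterated Lebesgue space a subquotient of another? We know of no answer in the literature, even for two exponents on each side.

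We answer this question for any number of exponents. The reciprocal exponents of the subquotients of a given space form an explicit convex polytope, and the isomorphic and isometric problems have the same solution. For exponents outside the polytope, the distance to the polytope gives the distortion of the finite dimensional pieces, up to a logarithmic factor. As a consequence we determine when two iterated spaces are subquotients of each other, and we obtain the complete Marcinkiewicz--Zygmund theorem for mixed norms.

The convexity comes from complex interpolation. For the converse we need an obstruction which survives quotient maps, and so we look for a linear operator on vector-valued random variables. The basis of an iterated sequence space is indexed by the leaves of a tree. Our operator reads off the coefficients of a signed sum over a random subtree, and then sums them over a second random subtree with different branching numbers. Its norm turns out to be controlled by the support function of the polytope.

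\section{Iterated Lebesgue Spaces}

We begin with notation and with the subquotients which can be seen directly. Scalars may be real or complex. All exponents lie in $(1,\infty)$. (If the ambient space has an exponent $1$ or $\infty$, then every separable space is a subquotient of it.)

\begin{definition}
For $\p=(p_1,\dots,p_n)$ let
$$L_\p=L_{p_1}(L_{p_2}(\cdots L_{p_n})),$$
each factor being taken over $[0,1]$. Thus $p_1$ is the outermost exponent. For $\q=(q_1,\dots,q_m)$ and $\N=(N_1,\dots,N_m)$ let
$$\ell_\q^\N=\ell_{q_1}^{N_1}(\ell_{q_2}^{N_2}(\cdots\ell_{q_m}^{N_m})),$$
which is isometric to a subspace of $L_\q$. We write $1/\q=(1/q_1,\dots,1/q_m)$, and we always put $p_{n+1}=2$.
\end{definition}

\begin{definition}
A {\it subquotient} of a Banach space $X$ is a quotient of a closed subspace of $X$. We denote by $SQ(X)$ the class of spaces isometric to subquotients of $X$. We denote by $\sq(Y,X)$ the infimum of the Banach--Mazur distances from $Y$ to members of $SQ(X)$.
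\end{definition}

\begin{remark}\label{closure}
The class $SQ(X)$ is closed under subspaces and quotients. Suppose that $Y_0,Y_1\in SQ(L_\p)$ and that $\mu_0,\mu_1$ are nonzero finite nonatomic Borel measures on the line. Then
$$L_{p_1}(\mu_0;Y_0)\oplus_{p_1}L_{p_1}(\mu_1;Y_1)\in SQ(L_\p).$$
Indeed this construction preserves isometric embeddings and quotient maps, and for $Y_0=Y_1=L_\p$ it gives a space isometric to $L_\p$.
\end{remark}

\begin{lemma}\label{vertices}
If $1\le k_1\le\dots\le k_m\le n+1$, then $L_{(p_{k_1},\dots,p_{k_m})}$ embeds isometrically in $L_\p$.
\end{lemma}

\begin{proof}
Repeated indices can be merged, since $L_r(L_r(Y))$ is isometric to $L_r(Y)$. Missing indices can be inserted, since $Y$ embeds in $L_r(Y)$ as the constants. This gives an embedding in $L_\p(L_2)$. Finally Gaussian variables embed $L_2$ in $L_{p_n}$.
\end{proof}

\begin{remark}\label{minkowski}
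Let $X$ be $L_\p$ or a finite dimensional space with the same exponents. For $R\ge\max p_k$ and a function $F$ from a probability space to $X$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|F\|_{X(L_1)}\le\|F\|_{L_1(X)}\le\|F\|_{L_R(X)}\le\|F\|_{X(L_R)}.
\end{equation}
Combining this with Khintchine's inequality for independent signs $\varepsilon_i$, we get
\begin{equation}\label{khin}
\Big\|\sum\varepsilon_ix_i\Big\|_{L_{p_1}(X)}\le C_\p\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|_X .
\end{equation}
\end{remark}

\section{Connection with Complex Interpolation}

A complex interpolation space is a quotient of a space of analytic functions, and analytic functions form a subspace of the functions on the boundary. This well known observation (cf.\ \cite{Pi}) produces all the remaining subquotients.

\begin{proposition}\label{convex}
For fixed $\p$ and $m$, the set of vectors $1/\q\in(0,1)^m$ such that $L_\q\in SQ(L_\p)$ is convex.
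\end{proposition}

\begin{proof}
First take complex scalars. Let $Y_0=L_{\q^0}$ and $Y_1=L_{\q^1}$ belong to $SQ(L_\p)$, and let $1/\q=(1-\lambda)/\q^0+\lambda/\q^1$ with $0<\lambda<1$. Repeated use of \cite[Theorem 5.1.2]{BL} gives $L_\q=[Y_0,Y_1]_\lambda$ with equal norms.

Let $\mathcal F$ be Calder\'on's space of analytic functions on the strip. Let $\mu_0,\mu_1$ be the parts of harmonic measure at $\lambda$ carried by the two boundary lines. By \cite[Lemma 4.3.2]{BL}, every $F\in\mathcal F$ satisfies
$$\log\|F(\lambda)\|_{L_\q}\le\sum_{a=0}^1\int\log\|F(a+it)\|_{Y_a}\,d\mu_a(t).$$
By Jensen's inequality, evaluation at $\lambda$ therefore extends to a contraction on the closure $Z$ of $\mathcal F$ in $L_{p_1}(\mu_0;Y_0)\oplus_{p_1}L_{p_1}(\mu_1;Y_1)$. The norm of $Z$ is at most the supremum norm on the boundary, so this contraction is a quotient map onto $L_\q$. Now apply Remark \ref{closure}.

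For real scalars the same argument applies, with $Y_0$ and $Y_1$ the complex spaces regarded as real ones. Indeed complex $L_{\q^a}$ is then $L_{\q^a}(\ell_2^2)$, which embeds in real $L_{\q^a}$ by Lemma \ref{vertices}, while real $L_\q$ is a subspace of complex $L_\q$.
\end{proof}

\section{The Exponent Polytope: Statement of Main Results}

Lemma \ref{vertices} and Proposition \ref{convex} lead to the following definition.

\begin{definition}
The {\it exponent polytope} $\Pi_m(\p)\subset(0,1)^m$ is the convex hull of the points
$$\Big(\frac1{p_{k_1}},\dots,\frac1{p_{k_m}}\Big),\qquad 1\le k_1\le\dots\le k_m\le n+1.$$
We call these points its {\it generators}. Its support function is
$$h(b)=\max\{\langle b,\gamma\rangle:\gamma\in\Pi_m(\p)\}.$$
\end{definition}

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item $L_\q$ is isometric to a subquotient of $L_\p$.
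\item $L_\q$ is isomorphic to a subquotient of $L_\p$.
\item $\sup_\N\sq(\ell_\q^\N,L_\p)<\infty$.
\item $1/\q\in\Pi_m(\p)$.
\end{enumerate}
\end{theorem}

We shall deduce this from a quantitative statement.

\begin{theorem}\label{distortion}
Let $N_1,\dots,N_m\ge2$, let $N=N_1\cdots N_m$, and put
$$\Delta=\min_{\gamma\in\Pi_m(\p)}\ \prod_{j=1}^mN_j^{\,|1/q_j-\gamma_j|}.$$
There is a constant $C$, depending only on $\p$ and $m$, such that
$$(C\log N)^{-C}\Delta\le\sq(\ell_\q^\N,L_\p)\le\Delta.$$
\end{theorem}

We do not know whether the logarithmic factor can be removed.

\begin{example}\label{single}
For a single exponent $p$ the generators are $(\frac1p,\dots,\frac1p,\frac12,\dots,\frac12)$, and the polytope is a simplex or a point. Thus $L_\q$ is a subquotient of $L_p$ if and only if the sequence $p,q_1,\dots,q_m,2$ is monotone. In particular $\ell_2(\ell_s)$, $s\ne2$, is not isomorphic to a subquotient of any $L_p$. If $p\le s<r\le2$, then $\sq(\ell_r^a(\ell_s^b),L_p)$ is $\min(a,b)^{1/s-1/r}$ up to a logarithmic factor. For $a=b$ this is the order found in \cite{KS} for subspaces of $L_1$.
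\end{example}

\begin{example}
Let $\p=(2,p,2,p,\dots,2,p)$, with $u$ occurrences of $p\ne2$. Write $1/q_j=\frac12+t_j(\frac1p-\frac12)$ and $t_0=0$. Then $L_\q$ is a subquotient of $L_\p$ if and only if
$$0\le t_j\le1\quad\mbox{for all }j,\qquad\sum_{j=1}^m(t_j-t_{j-1})_+\le u.$$
To see this, note that in the coordinates $t_j$ the generators are the indicator functions of unions of at most $u$ intervals, and these satisfy the stated convex conditions. Conversely put $a_j=\sum_{l\le j}(t_l-t_{l-1})_+$ and choose $y$ uniformly in $[0,1)$. Let $J$ be the set of $j$ for which $[a_j-t_j,a_j)$ meets $y+\mathbb Z$. Both endpoints are nondecreasing in $j$ and lie in $[0,u]$, so $J$ is a union of at most $u$ intervals. Moreover $\Prob(j\in J)=t_j$.

Hence $L_2(L_p)$ already has subquotients whose exponents oscillate any number of times. For instance $L_3(L_2(L_3))$ is a subquotient of $L_2(L_p)$ exactly when $p\ge6$, whereas type and cotype require only $p\ge3$.
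\end{example}

\begin{definition}
The {\it skeleton} of $\p$ is obtained from $(p_1,\dots,p_n,2)$ by merging equal neighbors and then deleting the interior terms of all monotone runs. Its successive differences are nonzero and alternate in sign.
\end{definition}

\begin{corollary}\label{skeleton}
Each of $L_\p$ and $L_\q$ is isomorphic to a subquotient of the other if and only if $\p$ and $\q$ have the same skeleton.
\end{corollary}

That deleting the interior of a monotone run does not change the UMD constant was observed by Qiu \cite{Q}. Our last result concerns vector-valued extensions.

\begin{theorem}\label{extension}
Every bounded operator $W$ on $L_\p$ has a bounded extension $W\otimes\mathrm{id}$ to $L_\p(L_\q)$ if and only if one of the following holds:
\begin{enumerate}
\item $q_1=\dots=q_m=2$;
\item $\max(p_1,\dots,p_n)\le q_1\le\dots\le q_m\le2$;
\item $\min(p_1,\dots,p_n)\ge q_1\ge\dots\ge q_m\ge2$.
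\end{enumerate}
Here the first inequality in (2) and (3) is required to be strict unless $p_1=\dots=p_n$.
\end{theorem}

\section{Random Subtrees and Regular Sets}

In this section we estimate the iterated norm of the part of a set which is selected by a random subtree. Fix $\p$ and $\N$ as in Theorem \ref{distortion}. The letter $C$ denotes constants depending only on $\p$ and $m$. We write $a\lesssim b$ if $a\le(C\log N)^Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$.

\begin{definition}
Let $T$ be the rooted tree whose $j$-th level is
$$T_j=\{1,\dots,N_1\}\times\dots\times\{1,\dots,N_j\},\qquad0\le j\le m.$$
A vertex $w$ is {\it below} $v$ if $v$ is an initial segment of $w$, equality being allowed. Let $\rho=(\rho_1,\dots,\rho_m)$, where we always assume $1/N_j\le\rho_j\le1$. Mark the root, and mark the other vertices independently, those of $T_j$ with probability $\rho_j$. A vertex {\it survives} if it and all its ancestors are marked. On level $j$ this has probability
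$$\tau_j=\rho_1\cdots\rho_j,\qquad\tau_0=1.$$
We denote by $A\subset T_m$ the set of surviving leaves.
\end{definition}

\begin{lemma}\label{model}
We have $\big(\E\|1_A\|_{\ell_\q^\N}^{p_1}\big)^{1/p_1}\approx\prod_j(\rho_jN_j)^{1/q_j}$.
\end{lemma}

\begin{proof}
The number of marked children of a vertex in $T_{j-1}$ is binomial with mean $\rho_jN_j\ge1$. By Chernoff's bound, outside an event of probability $N^{-p_1}$ all these numbers are $\lesssim\rho_jN_j$. On that event the norm of $1_A$ is at most $N$. This proves the upper bound. The same argument applies to the conjugate exponents. By H\"older's inequality the product of the two quantities so estimated is at least $\E|A|=\prod\rho_jN_j$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{tail}
Let $V\subset T_j$. Suppose that for every $l\le j$ and every $v\in T_l$, at most $\beta\tau_l/\tau_j$ elements of $V$ lie below $v$. Then the number $Y$ of survivors in $V$ satisfies
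$$\Prob\big(Y>e(m+1)t\beta\big)\le e^{-t}\qquad(t=1,2,\dots).$$
\end{lemma}

\begin{proof}
Condition on the survival of fewer than $t$ given elements of $V$. Together with the root they span a subtree with at most $(m+1)t$ vertices. The path from the root to any $w\in V$ has a last vertex $v$ in this subtree. If $v\in T_l$, then $w$ survives with conditional probability $\tau_j/\tau_l$. Summing over $w$ for each $v$, we see that the conditional expectation of $Y$ is at most $(m+1)t\beta$. Expanding $Y^t$ as a sum over $t$-tuples now gives $\E Y^t\le((m+1)t\beta)^t$. Apply Markov's inequality.
\end{proof}

\begin{definition}\label{norm}
Put $d=n+1$. Let $S=S_1\times\dots\times S_n\times T_m$ be a finite set carrying a strictly positive probability measure $\pi$. Write $\pi_k(s)=\pi(s_k\mid s_1,\dots,s_{k-1})$ for $1\le k\le d$. For $\theta\in(0,1)^d$ and a function $g$ on $S$, put $g_d=|g|$ and
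$$g_{k-1}=\Big(\sum_{s_k}\pi_k\,g_k^{1/\theta_k}\Big)^{\theta_k},\qquad\|g\|_\theta=g_0.$$
Equivalently, $\|g\|_\theta$ is the norm of $g\prod_k\pi_k^{\theta_k}$ in the iterated sequence space with exponents $1/\theta_k$. By Jensen's inequality $\|g\|_\theta\le\|g\|_{L_R(\pi)}$ for $R=\max_k1/\theta_k$.
\end{definition}

\begin{definition}
Let $0\le j\le m$ and $0\le k\le d$. A {\it $k$-box} is a subset of $S$ obtained by fixing the first $k$ coordinates. A {\it $(j,k)$-cell} of a set $E\subset S$ is a nonempty set of the form
$$E(v,D)=\{s\in E\cap D:s_d\mbox{ is below }v\},$$
where $v\in T_j$ and $D$ is a $k$-box. Its {\it density} is $\pi(E(v,D))/\pi(D)$.
\end{definition}

We next cut $S$ into a few pieces on each of which the densities are essentially constant. Decompositions of this kind are familiar in combinatorics (cf.\ \cite{ANSTV}). What matters here is that the number of pieces does not depend on the sizes of $S_1,\dots,S_n$. Put
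$$P=\max(p_1,\dots,p_n,2),\qquad\eta=N^{-3P}.$$

\begin{lemma}\label{regular}
The set $S$ is the disjoint union of a set of measure at most $\eta$ and of $\lesssim1$ nonempty sets $E$, for each of which there are numbers $\sigma_{jk}\gtrsim\eta/N$ with the following properties.
\begin{enumerate}
\item Every $(j,k)$-cell of $E$ has density $\approx\sigma_{jk}$.
\item If $E(v,D)$ is a $(j,k-1)$-cell, then the $k$-boxes which meet it have total measure $\approx\pi(D)\,\sigma_{j,k-1}/\sigma_{jk}$.
\item $\sigma_{jd}=1$, and $\sigma_{j,k-1}/\sigma_{jk}$ is nonincreasing in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=(m+1)(d+1)$ be the number of pairs $(j,k)$, and let $F\subset S$ have measure greater than $\eta$. A $k$-box contains at most $N$ cells of $F$ of type $(j,k)$. Hence the cells of $F$ of density less than $\eta/(2\nu N)$ cover a set of measure at most $\eta/2$. The other densities lie in $L\le C\log N$ dyadic ranges. So there are a set $F'\subset F$ with $\pi(F')\ge\pi(F)/(2L^\nu)$ and powers of two $u_{jk}\gtrsim\eta/N$, such that each $(j,k)$-cell of $F$ meeting $F'$ has density in $(u_{jk}/2,u_{jk}]$. Note that $u_{jd}=1$.

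Put $K=8\nu L^\nu$ and start from $F'$. As long as the current set has a $(j,k)$-cell of density less than $u_{jk}/K$, remove that cell. Each removal empties a cell of $F$ and costs less than $2/K$ times the measure of that cell of $F$. No cell is emptied twice, so the total loss is at most $2\nu\pi(F)/K\le\pi(F')/2$. We are left with a set $E$ such that $\pi(E)\ge\pi(F)/K$, whose $(j,k)$-cells have densities in $[u_{jk}/K,u_{jk}]$. Begin with $F=S$ and repeat with $F\setminus E$. After at most $K\log(1/\eta)+1$ steps the remainder has measure at most $\eta$.

Fix one of the sets $E$. For a $(j,k-1)$-cell $E(v,D)$, let $\omega(v,D)\pi(D)$ be the total measure of the $k$-boxes meeting it. Summing over these boxes shows that $\omega(v,D)\approx u_{j,k-1}/u_{jk}$. Since $\omega(v,D)$ can only increase when $v$ is replaced by an ancestor, the numbers
$$r_{jk}=\min_{l\le j}\ u_{l,k-1}/u_{lk}$$
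satisfy $r_{jk}\approx u_{j,k-1}/u_{jk}$. Then $\sigma_{jk}=r_{j,k+1}\cdots r_{jd}\approx u_{jk}$ has all the required properties.
\end{proof}

\begin{definition}
We call the sets $E$ of Lemma \ref{regular} {\it regular}. For such a set put $E_A=\{s\in E:s_d\in A\}$ and
$$z_k=\pi(E)\min_{0\le j\le m}\frac{\tau_j}{\sigma_{jk}}\quad(0\le k\le d),\qquad
U_\theta(\rho)=z_1^{\theta_1}\prod_{k=2}^d\Big(\frac{z_k}{z_{k-1}}\Big)^{\theta_k}.$$
Observe that
\begin{equation}\label{product}
U_\theta(\rho)\,U_{1-\theta}(\rho)=z_d=\tau_m\pi(E).
\end{equation}
\end{definition}

\begin{proposition}\label{upper}
Let $E$ be regular, and let $\theta$ or $1-\theta$ be $(1/p_1,\dots,1/p_n,1/2)$. Then
$$\big(\E\|1_{E_A}\|_\theta^{1/\theta_1}\big)^{\theta_1}\lesssim U_\theta(\rho).$$
\end{proposition}

\begin{proof}
Fix $k\ge1$ and a $(k-1)$-box $D$ meeting $E$. Choose $j$ attaining the minimum in the definition of $z_k$, and let $V$ be the set of $v\in T_j$ with $E(v,D)\ne\emptyset$. By Lemma \ref{regular}(1), the number of elements of $V$ below a vertex of $T_l$, $l\le j$, is $\lesssim\sigma_{l,k-1}/\sigma_{j,k-1}$. So Lemma \ref{tail} applies with
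$$\beta\approx\frac{\pi(E)\,\tau_j}{\sigma_{j,k-1}\,z_{k-1}}.$$
Call $D$ {\it bad} if more than $e(m+1)t\beta$ elements of $V$ survive, where $t\le C\log N$ will be chosen shortly. Every $k$-box in $D$ which meets $E_A$ meets $E(v,D)$ for some surviving $v\in V$. If $D$ is not bad, then by Lemma \ref{regular}(2) these boxes have total measure
\begin{equation}\label{branching}
\lesssim\beta\,\frac{\sigma_{j,k-1}}{\sigma_{jk}}\,\pi(D)\approx\frac{z_k}{z_{k-1}}\,\pi(D).
\end{equation}

Let $B$ be the union of the bad boxes of all levels. Then $\E\pi(B)\le de^{-t}$, so $1_B$ contributes at most $(de^{-t})^{\min\theta_k}$ to the quantity being estimated. The numbers $\pi(E)\approx\sigma_{00}$, $\sigma_{jk}$ and $\tau_j$ all lie between $N^{-C}$ and $N^C$, whence $U_\theta(\rho)\ge N^{-C}$. We can therefore choose $t\le C\log N$ so that this contribution is at most $U_\theta(\rho)$.

For the rest of $E_A$ we use (\ref{branching}) at each step of the recursion in Definition \ref{norm}. This gives
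$$\|1_{E_A\setminus B}\|_\theta\lesssim\prod_{k=1}^d(z_k/z_{k-1})^{\theta_k}=z_0^{-\theta_1}U_\theta(\rho).$$
Finally, for every $j$ the set $E$ has $\lesssim\pi(E)/\sigma_{j0}$ cells of type $(j,0)$, and $E_A$ is empty unless one of the corresponding vertices survives. Hence $\Prob(E_A\ne\emptyset)\lesssim z_0$, and the result follows.
\end{proof}

The polytope enters through the next lemma.

\begin{lemma}\label{gradient}
Let $E$ be regular and $\theta=(1/p_1,\dots,1/p_n,1/2)$. If $b_j=\log(\rho_j'/\rho_j)$, then
$$U_\theta(\rho')\le e^{h(b)}\,U_\theta(\rho).$$
\end{lemma}

\begin{proof}
The function $\log U_\theta$ is continuous and piecewise affine in the variables $\log\rho_j$, which range over a product of intervals. It suffices to show that, off finitely many hyperplanes, its gradient is a generator of $\Pi_m(\p)$.

Off finitely many hyperplanes the minimum defining $z_k$ is attained at a unique index $j(k)$. In passing from $k-1$ to $k$ we multiply the $j$-th term of the minimum by $\sigma_{j,k-1}/\sigma_{jk}$, which is nonincreasing in $j$. Therefore $j(1)\le\dots\le j(d)$. Also $j(d)=m$, since $\sigma_{jd}=1$. Thus locally, up to an additive constant,
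$$\log U_\theta=\theta_1\log\tau_{j(1)}+\sum_{k=2}^d\theta_k\big(\log\tau_{j(k)}-\log\tau_{j(k-1)}\big)=\sum_{j=1}^m\theta_{k_j}\log\rho_j,$$
where $k_j=\min\{k\ge1:j(k)\ge j\}$. These indices satisfy $1\le k_1\le\dots\le k_m\le n+1$.
\end{proof}

\section{The Comparison Theorem for Random Subtrees}

We can now estimate the operator described in the introduction. Let $\varepsilon_i$, $i\in T_m$, be independent signs, independent of $A$, and put $\xi_i=\varepsilon_i1_A(i)$. These variables live on a finite probability space $\Omega$. They are orthogonal, and $\E\xi_i^2=\tau_m$. Let $A'$, $\xi_i'$ and $\Omega'$ be the corresponding objects for a second parameter $\rho'$, and put $b_j=\log(\rho'_j/\rho_j)$.

\begin{theorem}[Comparison Theorem]\label{comparison}
Let $f:\Omega\to L_\p$ be any function, and put $x_i=\tau_m^{-1}\E(\xi_if)$. Then
$$\Big\|\sum_i\xi_i'x_i\Big\|_{L_{p_1}(\Omega';L_\p)}\lesssim e^{h(b)}\,\|f\|_{L_{p_1}(\Omega;L_\p)}.$$
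\end{theorem}

\begin{remark}
For $m=n=1$ and $\rho=\rho'$ the operator $f\mapsto\sum\xi_i'x_i$ is Rosenthal's projection onto the span of independent three-valued variables \cite{Ro}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{comparison}]
Both sides are continuous in $f$. We may therefore assume that the values of $f$ are step functions on a uniform grid, and replace $L_\p$ by the iterated sequence space $X$ on a finite set $S_1\times\dots\times S_n$. After adding to $f$ a small sum $\sum\xi_iy_i$, we may also assume that no coordinate of any $x_i$ vanishes.

Regard $x=(x_i)$ as a function on $S=S_1\times\dots\times S_n\times T_m$, and normalize $f$ so that $x$ has norm one in $X(\ell_2(T_m))$. Put $\theta=(1/p_1,\dots,1/p_n,1/2)$. Let $a_k(s)$ be the norm of the restriction of $x$ to the $k$-box containing $s$. The numbers $\pi_k=(a_k/a_{k-1})^{p_k}$ are the conditional probabilities of a probability measure $\pi$ on $S$. With $x^*=\pi/x$ we have
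$$|x|=\prod_k\pi_k^{\theta_k},\qquad|x^*|=\prod_k\pi_k^{1-\theta_k}.$$
(This is the Lozanovskii factorization \cite{Lo} of $\pi$.) Hence for every function $g$ on $S$,
\begin{equation}\label{density}
\|gx\|_{X(\ell_2)}=\|g\|_\theta,\qquad\|gx^*\|_{X^*(\ell_2)}=\|g\|_{1-\theta}.
\end{equation}

Decompose $S$ by Lemma \ref{regular}, and let $E$ be one of the regular sets. Write $1_Ex^*=(y_i)$ with $y_i\in X^*$. Then
$$\E\Big\langle f,\sum\xi_iy_i\Big\rangle=\tau_m\sum\langle x_i,y_i\rangle=\tau_m\pi(E).$$
By (\ref{khin}), (\ref{density}) and Proposition \ref{upper}, the norm of $\sum\xi_iy_i$ in the dual of $L_{p_1}(\Omega;X)$ is $\lesssim U_{1-\theta}(\rho)$. In view of (\ref{product}) we conclude that $U_\theta(\rho)\lesssim\|f\|$. Proposition \ref{upper} and Lemma \ref{gradient} now give
$$\big(\E\|1_{E_{A'}}\|_\theta^{p_1}\big)^{1/p_1}\lesssim U_\theta(\rho')\le e^{h(b)}U_\theta(\rho)\lesssim e^{h(b)}\|f\|.$$

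There are $\lesssim1$ regular sets, and the indicator function of the remainder has $\|\cdot\|_\theta$-norm at most $\eta^{1/P}=N^{-3}$. Using (\ref{khin}) and (\ref{density}) once more, we obtain
$$\Big\|\sum\xi_i'x_i\Big\|\lesssim e^{h(b)}\|f\|+N^{-3}.$$
The last term can be absorbed, because $e^{h(b)}\ge1/N$ and
$$1\le\sum_i\|x_i\|\le N\tau_m^{-1}\|f\|\le N^2\|f\|.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{distortion}]
Let $\gamma\in\Pi_m(\p)$. By Lemma \ref{vertices} and Proposition \ref{convex}, the space $\ell_{1/\gamma}^\N$ belongs to $SQ(L_\p)$. The identity map from it to $\ell_\q^\N$ has distortion at most $\prod N_j^{|1/q_j-\gamma_j|}$. This proves the upper bound.

For the lower bound let $c>\sq(\ell_\q^\N,L_\p)$. There are a subspace $Z\subset L_\p$ and a contraction $Q:Z\to\ell_\q^\N$ such that every vector $y$ has a preimage of norm at most $c\|y\|$. Let $e_i$, $i\in T_m$, be the unit vectors of $\ell_\q^\N$. At each point of $\Omega$ choose such a preimage $f$ of $\sum\xi_ie_i$. The vectors $x_i=\tau_m^{-1}\E(\xi_if)$ lie in $Z$, and $Qx_i=e_i$ by orthogonality. So Theorem \ref{comparison} gives
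$$\Big\|\sum\xi_i'e_i\Big\|\le\Big\|\sum\xi_i'x_i\Big\|\lesssim c\,e^{h(b)}\Big\|\sum\xi_ie_i\Big\|,$$
all norms being $L_{p_1}$-norms. By Lemma \ref{model} this means that
$$c\gtrsim\exp\big(\langle b,1/\q\rangle-h(b)\big).$$
Every $b$ with $|b_j|\le\log N_j$ for all $j$ arises from some $\rho$ and $\rho'$. By the minimax theorem,
$$\max_b\ \min_{\gamma\in\Pi_m(\p)}\langle b,1/\q-\gamma\rangle=\min_{\gamma\in\Pi_m(\p)}\sum_j|1/q_j-\gamma_j|\log N_j=\log\Delta.$$
Hence $c\gtrsim\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{vertices} and Proposition \ref{convex} show that (4) implies (1). The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear. If (4) fails, then $1/\q$ has $\ell_1$-distance $\delta>0$ from $\Pi_m(\p)$. For $\N=(M,\dots,M)$ we have $\Delta=M^\delta$, and so (3) fails by Theorem \ref{distortion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{skeleton}]
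Suppose that $p_k$ lies between $p_{k-1}$ and $p_{k+1}$. A generator which uses the index $k$ is a convex combination of the two generators obtained by replacing $k$ throughout by $k-1$ or by $k+1$. Merging equal neighbors does not change the generators. Thus the polytopes $\Pi_m(\p)$ depend only on the skeleton, and Theorem \ref{main} shows that equality of skeletons is sufficient.

Conversely suppose that each space is isomorphic to a subquotient of the other. Let $\alpha$ and $\alpha'$ be the sequences of reciprocals of the two skeletons. The condition $1/\q\in\Pi_m(\p)$ persists when we append $2$ to $\q$ and pass to a subsequence. So $\alpha'$ is a convex combination, with positive weights, of subsequences of $\alpha$ with repetitions allowed. The same holds with $\alpha$ and $\alpha'$ interchanged.

Total variation is a convex function, and it does not increase on passing to subsequences. Hence $\Var\alpha'=\Var\alpha$, and every subsequence occurring in these combinations has full variation. But the differences of $\alpha$ are nonzero and alternate in sign, so a subsequence which omits any term has smaller variation. It follows that $\alpha'$ is at least as long as $\alpha$, and by symmetry the lengths agree. Then each of the subsequences is $\alpha$ itself, and $\alpha'=\alpha$.
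\end{proof}

\section{Relation to the Marcinkiewicz--Zygmund Theorem}

It remains to derive Theorem \ref{extension}. We use Kwapie\'n's theorem \cite{Kw} in the following form. For $1<p<\infty$, every bounded operator on $L_p$ extends boundedly to $L_p(Y)$ if and only if $Y$ is isomorphic to a subquotient of some $L_p(\mu)$. If $Y$ is separable, then it is a quotient of a separable subspace, so $L_p(\mu)$ may be taken to be $L_p[0,1]$. The arguments with stable variables below are classical (cf.\ \cite{MZ}, \cite{DJ}). The new point is that the exponents $q_j$ must be monotone.

\begin{proof}[Proof of Theorem \ref{extension}]
Both the extension property and the list of conditions are unchanged when all exponents are replaced by their conjugates.

Suppose that all operators on $L_\p$ extend. Identify $L_{p_k}$ with the functions of the $k$-th variable. The inclusion, and the projection given by integrating out the other variables, are contractions on vector-valued functions as well. Hence every operator $L_{p_k}\to L_{p_l}$, $1\le k,l\le n$, has a bounded $L_\q$-valued extension. Taking $k=l$, we conclude from Kwapie\'n's theorem and Example \ref{single} that $p_k,q_1,\dots,q_m,2$ is monotone for each $k$. If (1) fails then $q_1\ne2$, and by duality we may assume $q_1<2$. This gives the inequalities in (2).

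To prove strictness, suppose that $p_l<p_k=q_1$ and write $q=q_1$. Let $\zeta_i$ be independent standard symmetric $q$-stable variables. The map $e_i\mapsto\zeta_i$ is bounded from $\ell_q$ to $L_{p_l}$. Now $\ell_q$ is the range of a positive contractive projection on $L_{p_k}$, and it is also a subspace of $L_\q$. So this map has a bounded $\ell_q$-valued extension. Applying the extension to $\sum_{i\le M}e_i\otimes e_i$ shows that the variables
$$\Big(\frac1M\sum_{i\le M}|\zeta_i|^q\Big)^{1/q}$$
are bounded in $L_{p_l}$. But they tend to infinity almost surely, since $\E|\zeta_1|^q=\infty$. This contradiction completes the proof of necessity.

For sufficiency, if all the $p_k$ are equal we apply Example \ref{single} and Kwapie\'n's theorem. Otherwise put $R=\max(p_1,\dots,p_n)$. By duality we may assume that (1) holds, or that (2) holds with $R<q_1$. Since $L_s$ embeds isometrically in $L_r$ for $r\le s\le2$ \cite{BDK}, we can embed $L_\q$ isometrically in $L_{q_1}$, working outwards from the innermost exponent. Compose this embedding with a $q_1$-stable stochastic integral, rotation invariant in the complex case and Gaussian if $q_1=2$. We obtain a linear map $J$ from $L_\q$ to random variables such that
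$$\|Jy\|_{L_1}=c_1\|y\|,\qquad\|Jy\|_{L_R}=c_R\|y\|,$$
with $0<c_1\le c_R<\infty$. For $F\in L_\p\otimes L_\q$, inequality (\ref{mink}) then gives
$$c_1\|(W\otimes\mathrm{id})F\|_{L_\p(L_\q)}\le\|(W\otimes J)F\|_{L_R(L_\p)}\le\|W\|\,\|(\mathrm{id}\otimes J)F\|_{L_R(L_\p)}\le c_R\|W\|\,\|F\|_{L_\p(L_\q)}.$$
Such $F$ are dense, so $W\otimes\mathrm{id}$ is bounded.
\end{proof}

\end{document}
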